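\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu-nota}[thm]{Assumption--Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Sharp bounds for surfaces with canonical map of degree 5 and 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a minimal complex surface of general type with $p_g\ge 4$ and smooth general canonical curve, whose canonical map has odd degree $d$ onto a surface ruled by lines. Mendes Lopes, Pardini and Pignatelli proved that $p_g\le 5$ for $d=5$ and $p_g\le 8$ for $d=7$, and found no example with $d>3$. We prove:
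\begin{itemize}
\item[--] if $d=7$, then $p_g\le 7$, and $p_g=7$ occurs;
\item[--] if $d=5$, then both $p_g=4$ and $p_g=5$ occur;
\item[--] if $d=5$, then the canonical system has base points.
\end{itemize}
So for $d=5,7$ the optimal bound is $p_g\le d$. This inequality holds for every odd $d\ge5$, with at most four exceptional pairs $(d,p_g)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g\ge4$ whose canonical map $\fie\colon S\dashrightarrow\Sigma$ is generically finite of degree $d$. Beauville \cite{Be} and Xiao \cite{Xi} showed that $d\le 8$ when $p_g$ is large. Examples of even degree are plentiful, while odd degrees $d>1$ are much harder to realize (cf.\ \cite{survey}).

We consider the case where $d$ is odd, the general canonical curve is smooth and $\Sigma$ is ruled by lines. For $d=3$ these surfaces are classified in \cite{triple}, and the maximum of $p_g$ is $5$. For arbitrary $d$, Mendes Lopes, Pardini and Pignatelli \cite{MPP} proved that $\Sigma$ is a cone and that $p_g\le d+2$, with equality possible only for $d=3,9,11$. For $d=5$ they lowered the bound to $p_g\le5$. They left open whether any such surface with $d>3$ exists. Non-existence results for base point free canonical systems and smooth $\Sigma$ can be found in \cite{GP} and, for abelian covers, in \cite{DG}.

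Here we determine the maximum of $p_g$ in the next two degrees:
\begin{itemize}
\item for $d=5$ it is $5$, so the bound of \cite{MPP} is attained;
\item for $d=7$ it is $7$, one less than the bound of \cite{MPP}.
\end{itemize}
In particular the bound $p_g\le 5$, valid for $d=3,5$, does not persist in higher degree. We also show that for $d=5$ the system $|K_S|$ is never base point free.

The non-existence proofs rest on the skew-symmetry of the cup product on $H^1$ and on a residue computation at the base point of the pencil induced by the ruling. The latter is a variant of the study of Weierstra\ss\ gaps in \cite[\S6]{MPP}. The examples with $d=5$ are complete intersections with simple elliptic singularities; imposing such singularities is an idea that appears in \cite{triple, MPP}. The example with $d=7$ is a double cover of a genus $2$ fibration. All are given by explicit equations that can be checked by hand.

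We do not determine the maximum of $p_g$ for $d\ge9$. In particular, we have not been able to decide whether the four pairs listed in Corollary \ref{cor: all d} occur.

\subsection{Notation and conventions}
We work over $\C$ and write $p_g=h^0(K_S)$, $q=h^1(\OO_S)$. Divisors and line bundles are both written additively, and $\chi(D):=\chi(\OO_S(D))$. If $f$ is a fibration, a divisor is \emph{vertical} if it is supported on fibres of $f$.

\section{Preliminaries}

\subsection{Known results}
Throughout, we refer to the following conditions on a minimal surface of general type $S$ with $p_g\ge4$ and generically finite canonical map $\fie$:
\begin{itemize}
\item[(a)] the general canonical curve is smooth;
\item[(b)] the degree $d$ of $\fie$ is odd;
\item[(c)] the canonical image $\Sigma$ is ruled by lines.
\end{itemize}

\begin{thm}[{\cite[Theorem 3.1]{MPP}}]\label{thm: MPP}
Assume {\rm (a), (b), (c)}. Then $\Sigma$ is the cone over the rational normal curve of degree $p_g-2$. Its ruling induces a linear pencil $|C|$ of non hyperelliptic curves with $C^2>0$, and $\fie$ separates the curves of $|C|$. Moreover $p_g\le d+2$, equality implies $d\in\{3,9,11\}$, and $d=5$ implies $p_g\le5$.
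\end{thm}

We also use the following standard facts on a smooth projective surface $S$.
\begin{itemize}
\item If $S$ is minimal of general type, then canonical divisors are $2$-connected \cite{Bo}.
\item If $C\subset S$ is a smooth connected curve with $C^2>0$, then $H^0(\Omega^1_S)\to H^0(K_C)$ is injective, so $\Pic^0(S)\to\Pic^0(C)$ has finite kernel.
\item If $f$ is a fibration of $S$ over a smooth curve, then $R^1f_*\OO_S$ is locally free.
\item (Relative Kawamata--Viehweg vanishing.) If $\rho\colon S\to X$ is a birational morphism to a normal surface and $M$ is a $\rho$-nef $\mathbb Q$-divisor, then $R^1\rho_*\OO_S(K_S+\lceil M\rceil)=0$.
\end{itemize}

\subsection{A parity lemma}
The next lemma is an algebraic form of the Rokhlin--Kervaire--Milnor congruence \cite{KM}.

\begin{lem}\label{lem: parity}
Let $S$ be a smooth projective surface with $K_S=2D+N$, where $N$ is a disjoint union of smooth rational curves. Then:
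\begin{enumerate}
\item $\chi(D)=\chi(D+N)$ is even;
\item if $\chi(D)>0$, then $|D+\eta|\ne\emptyset$ for every $\eta\in\Pic^0(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
By adjunction $D+N$ has degree $-1$ on each component of $N$. Hence $H^i(D+\eta)\to H^i(D+N+\eta)$ is an isomorphism for all $i$ and all $\eta\in\Pic^0(S)$. By Serre duality, $h^2(D+\eta)=h^0(D-\eta)$ and the skew-symmetric pairing
\[H^1(D)\times H^1(D)\to H^2(2D)\to H^2(K_S)\]
is non degenerate. So $\chi(D)=2h^0(D)-h^1(D)$ is even.

If $\chi(D)>0$, then $h^0(D+\eta)+h^0(D-\eta)>0$ for all $\eta$. So the irreducible variety $\Pic^0(S)$ is the union of the closed set $\{\eta: h^0(D+\eta)>0\}$ and of its opposite, and (2) follows.
\end{proof}

\section{Statement of the results}

\begin{thm}\label{thm: main}
Consider minimal surfaces of general type with $p_g\ge4$ satisfying {\rm (a), (b), (c)}.
\begin{enumerate}
\item If $d=7$, then $p_g\le7$.
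\item If $d=5$, then $|K_S|$ has base points.
\item There exist such surfaces with
\[(d,p_g,K_S^2)=(5,4,16),\quad (5,5,19),\quad (7,7,39).\]
\end{enumerate}
In particular, for $d=5$ and for $d=7$ the maximum of $p_g$ is $d$.
\end{thm}

By Theorem \ref{thm: MPP}, statement (1) amounts to excluding $p_g=8$; this is Proposition \ref{prop: no 8}. Statement (2) is Proposition \ref{prop: base points}, and (3) follows from Propositions \ref{prop: ex5} and \ref{prop: ex7}.

\begin{cor}\label{cor: all d}
If $S$ satisfies {\rm (a), (b), (c)} and $d\ge5$, then $p_g\le d$, unless $(d,p_g)$ is one of $(9,10)$, $(9,11)$, $(11,12)$, $(11,13)$.
\end{cor}
\begin{proof}
For $d\le11$ use Theorems \ref{thm: MPP} and \ref{thm: main}. For $d\ge13$ the Bogomolov--Miyaoka--Yau inequality gives $d(p_g-2)\le K_S^2\le 9(p_g+1)$, so $p_g\le8$.
\end{proof}

\section{General properties}

\begin{assu-nota}\label{assu}
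In this section and the next, $S$ satisfies {\rm (a), (b), (c)} and $n:=p_g-2$. We let $U=\langle x_0,x_1\rangle\subseteq H^0(C)$ define the pencil of Theorem \ref{thm: MPP}. Pulling back the hyperplanes through the vertex of $\Sigma$ we get
\begin{equation}\label{eq: K}
K_S=nC+Z,\qquad H^0(K_S)=u\Sym^nU\oplus\C w,\qquad Z=\dv(u)\ge0 .
\end{equation}
\end{assu-nota}

By (a), the system $|K_S|$ has no fixed part. So if $Z\neq0$ then $w$ does not vanish on $Z$, and \eqref{eq: K} gives
\begin{equation}\label{eq: kC}
H^0(kC)=\Sym^kU\qquad\text{for }0\le k\le n .
\end{equation}

\begin{lem}\label{lem: numerics}
Assume that $(d,p_g)=(7,8)$, or that $d=5$ and $|K_S|$ is base point free. Then:
\begin{enumerate}
\item $C^2=1$, $K_SC=d$, and $w$ does not vanish at the base point $p$ of $|C|$;
\item $q\le2$;
\item only finitely many linear equivalence classes in a given coset of $\Pic^0(S)$ contain an effective divisor $\Delta\le C_1+\dots+C_n+Z$ with $C_i\in|C|$.
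\end{enumerate}
\end{lem}
\begin{proof}
(1) By (a) the base points of $|K_S|$, including the infinitely near ones, are simple. Let $\mu_i$ be the multiplicities of a general $C$ at these points, and set $\mu=\sum\mu_i$. Let $\widehat C$ be the strict transform of $C$ on the blow up $\widehat S$ at the base points. Then $K_SC=d+\mu$ and $K_{\widehat S}\widehat C=d+2\mu$, so $\widehat C^2$ is odd, hence positive. Therefore
\[d+\mu=K_SC\ge nC^2\ge n(\widehat C^2+\mu)\ge n(1+\mu).\]
For $(d,n)=(7,6)$ this forces $\mu=0$, which holds by assumption in the other case. In both cases $C^2$ is then odd and at most $d/n<3$. So $C^2=1$, and $w(p)\ne0$ because $\mu=0$.

\smallskip
(2) Suppose that $\alpha_1,\alpha_2,\alpha_3\in H^0(\Omega^1_S)$ are independent. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$ write $\alpha_j\wedge\alpha_k=P_iu+c_iw$, with $P_i\in\Sym^nU$. Choose the basis of $U$ so that $C=\{x_0=0\}$ is general. Restricting to $C$ the identity $\sum\alpha_i\otimes(\alpha_j\wedge\alpha_k)=0$ we get
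\[A\cdot x_1^nu+B\cdot w=0,\qquad A:=\sum P_i(0,1)\,\alpha_i|_C,\quad B:=\sum c_i\,\alpha_i|_C .\]
The sections $x_1^nu$ and $w$ have no common zero on $C$. So $A$ is the product of $w$ and a section of $\OO_C(C)=\OO_C(p)$, that is, $A$ is a multiple of $x_1w|_C$.

Thus $A$ comes from $H^0(K_S+C)$ and is killed by the coboundary $H^0(K_C)\to H^1(K_S)$, which is dual to $H^1(\OO_S)\to H^1(\OO_C)$. Hence $\int_CA\wedge\bar\alpha=0$ for every $\alpha\in H^0(\Omega_S^1)$. It follows that $A=0$, and then $B=0$. Since $C$ is general, all the $P_i$ and $c_i$ vanish.

By the Castelnuovo--de Franchis theorem there is a fibration $S\to T$ with $g(T)\ge3$. Since $g(C)=\frac{d+3}2\le5$, the map $C\to T$ has degree at most $2$, and so has the map $S\dashrightarrow T\times\pp^1$ given by the fibration and by $|C|$. This degree is $2$, since $S$ is of general type. As $p_g(T\times\pp^1)=0$, the covering involution acts by $-1$ on $H^0(K_S)$. So $d$ is even, a contradiction.

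\smallskip
(3) Fix a general $C$. A component of a curve of $|C|$ either is $C$ or meets $C$ at most at $p$. So there are finitely many possibilities for $\OO_C(\Delta)$, and $\Pic^0(S)\to\Pic^0(C)$ has finite kernel.
\end{proof}

\section{Proof of Theorem \ref{thm: main}, (1) and (2)}

\subsection{Exclusion of $d=7$, $p_g=8$}
Here $K_S=6C+Z$, $g(C)=5$ and $CZ=1$. We distinguish two cases according to the position of $p$.

\begin{lem}\label{lem: p in Z}
If $(d,p_g)=(7,8)$, then $p\notin Z$.
\end{lem}
\begin{proof}
Assume $p\in Z$. Let $\widetilde S$ be the blow up of $S$ at $p$, with exceptional curve $E$, and let $f\colon\widetilde S\to\pp^1$ be the fibration induced by $|C|$. Since $CZ=1$, the pull back of $Z$ is $E$ plus a vertical divisor. Hence there is a rational relative $1$-form $\omega$ whose divisor is $8E$ plus a vertical divisor. The polar divisor of the function $\psi:=w/(x_1^6u)$ is $7E$ plus a vertical divisor, and no non vertical component of its zero divisor meets $E$.

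Fix any point of $E$. Take local coordinates $(t,z)$ there, with $t$ pulled back from $\pp^1$ and $E=\{z=0\}$. After multiplying $\omega$ and $\psi$ by powers of $t$, we have
\[\omega=(c_0(t)z^8+c_1(t)z^9+\cdots)\,dz,\quad c_0(0)\ne0,\qquad \psi=z^{-7}\cdot\text{unit}.\]
Let $h$ be a local section of $f_*\OO(mE)$. For all $i,j\ge0$ the residue theorem gives
\begin{equation}\label{eq: res}
\Res_{z=0}\,h^i\psi^j\omega=0
\end{equation}
for general $t$, hence for all small $t$. Since $9=9\cdot1=2+7=3\cdot3$, on no fibre can $h$ have a pole of order exactly $1$, $2$ or $3$ at $z=0$.

Now let $m$ be the first positive non gap of $p$ on the general fibre. Then $m\ge4$ by the above, and $m\le5$ by Riemann--Roch. Set $\mathcal L:=f_*\OO(mE)/\OO_{\pp^1}$. The exact sequence
\[0\to\mathcal L\to f_*\OO_{mE}(mE)\to R^1f_*\OO_{\widetilde S}\]
shows that $\mathcal L$ is a line subbundle of the middle term, because the last term is locally free. So a local generator $h=a(t)z^{-m}+b(t)z^{1-m}+\cdots$ of $\mathcal L$ does have a pole on the fibre $t=0$.

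We claim that $a(0)\ne0$. For $m=4$ this is clear, since the pole has order at least $4$. For $m=5$, equation \eqref{eq: res} with $(i,j)=(2,0)$ reads $2abc_0+a^2c_1=0$, so $2bc_0=-ac_1$. Thus $a(0)=0$ would give $b(0)=0$ and a pole of order at most $3$. This proves the claim.

So the leading coefficient gives an isomorphism $\mathcal L\cong f_*\OO_E(mE)=\OO_{\pp^1}(-m)$. Then
\[h^0(mC)=h^0\big(f_*\OO(mE)\otimes\OO_{\pp^1}(m)\big)=m+2,\]
contradicting \eqref{eq: kC}.
\end{proof}

\begin{prop}\label{prop: no 8}
The case $(d,p_g)=(7,8)$ does not occur.
\end{prop}
\begin{proof}
Write $Z=\Gamma+Z'$ with $\Gamma$ irreducible, $C\Gamma=1$ and $CZ'=0$. By Lemma \ref{lem: p in Z} the pencil $|C|$ maps $\Gamma$ isomorphically to $\pp^1$.

We claim that $Z'=0$. Otherwise some $C_0\in|C|$ shares a component with $Z'$; let $B>0$ be the greatest common divisor of $Z'$ and $C_0$. Then $B\Gamma\le C_0\Gamma=1$. Moreover $(Z'-B)(C_0-B)\ge0$ and $(Z'-B)C_0=0$, so $B(Z'-B)\le0$. Hence $B(K_S-B)=B\Gamma+B(Z'-B)\le1$, contradicting $2$-connectedness.

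So $Z\cong\pp^1$ and Lemma \ref{lem: parity} applies with $D=3C$ and $N=Z$. We have $\chi(3C)=\chi(\OO_S)-6=3-q$. This number is even and $q\le2$, so $q=1$ and $\chi(3C)=2$. Therefore for every $\eta\in\Pic^0(S)$ there is a curve $\Delta_\eta\in|3C+\eta|$. By \eqref{eq: kC}, $\Delta_\eta+\Delta_{-\eta}$ is a sum of six curves of $|C|$. This contradicts Lemma \ref{lem: numerics}, (3).
\end{proof}

\subsection{Exclusion of $d=5$ with $|K_S|$ base point free}

\begin{prop}\label{prop: base points}
If $d=5$, then $|K_S|$ has base points.
\end{prop}
\begin{proof}
Assume the contrary. Then $n\in\{2,3\}$, $K_S^2=5n$, $g(C)=4$ and $K_SZ=0$. So $Z$ is supported on $(-2)$-curves, and $Z^2=-n(5-n)=-6$.

\medskip\noindent\underline{Case $n=2$.}
Write $Z=2Z'+N$ with $N$ reduced and set $D:=C+Z'$, so that $K_S=2D+N$. Every component of $N$ has even intersection with $N$, and the dual graph of $N$ is a forest. So $N$ is a disjoint union of $(-2)$-curves.

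We have $K_SD=5$ and $4D^2=10+N^2$. So $D^2$ is odd and at most $1$, whence $\chi(D)\le\chi(C)=3-q$. Let $\rho$ be the map onto the canonical model. Both $C$ and $D+N=\lceil C+\frac12Z\rceil$ have vanishing $R^1\rho_*$, and $\rho_*\OO_S(C)\subseteq\rho_*\OO_S(D+N)$ has finite colength. So $\chi(C)\le\chi(D+N)=\chi(D)$, and $\chi(D)=3-q$.

By Lemmas \ref{lem: parity} and \ref{lem: numerics} we get $q=1$, and there is a curve $\Delta_\eta\in|D+\eta|$ for every $\eta\in\Pic^0(S)$. The divisor $\Delta_\eta+\Delta_{-\eta}+N$ is the pull back of a plane section of the quadric cone $\Sigma$. This section is not a smooth conic, because $K_S\Delta_\eta=5$ is odd. So it contains the vertex, contradicting Lemma \ref{lem: numerics}, (3).

\medskip\noindent\underline{Case $n=3$.}
The class $\frac13Z$ has integral intersection with every $(-2)$-curve and has square $-\frac23$. So it is a weight of norm $\frac23$ of the root lattice spanned by the components of $Z$. The minimal norm of a nonzero weight is $\frac k{k+1}$ for $A_k$ and is at least $1$ for types $D$ and $E$; for $A_1$ all norms lie in $\frac12\mathbb Z$. So the lattice is $A_2$, and
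\[Z=2Z_1+Z_2,\qquad Z_1Z_2=1,\quad CZ_1=1,\quad CZ_2=0.\]
Note that $\chi(C)=4-q\ge2$.

Suppose $q>0$ and let $\eta\in\Pic^0(S)$ be general. Restricting to $C$ we see that $h^0(C\pm\eta)=0$. Hence $h^0(2C+Z-\eta)=h^2(C+\eta)\ge2$. On the other hand, the numbers $(2C+Z)Z_1$, $(2C+Z_1+Z_2)Z_2$ and $(C+Z_1)Z_1$ all equal $-1$, so
\[h^0(2C+Z-\eta)=h^0(2C+Z_1-\eta)\le h^0(C-\eta)+h^0\big(\OO_C(2C+Z_1-\eta)\big).\]
The right hand side is at most $1$, since a non hyperelliptic curve of genus $4$ has at most two $g^1_3$'s. This contradiction shows that $q=0$.

Now $h^0(C)=2$ and $h^2(C)=3$, so $H^1(C)$ is spanned by one class $\theta\neq0$. The numbers $(C+Z_1)Z_1$, $(C+Z_1+Z_2)Z_2$ and $(C+Z)Z_1$ are negative, so $u\theta\ne0$ in $H^1(C+Z)$. In the Koszul sequence
\[0\to\OO_S(C+Z)\to\OO_S(2C+Z)^{\oplus2}\to\mathcal I_p(K_S)\to0\]
the last map is surjective on global sections, by \eqref{eq: K}. So $x_iu\theta\ne0$ in $H^1(2C+Z)=H^1(C)^\vee$ for some $i$. Then $x_iu\,(\theta\cup\theta)\ne0$, which is absurd because $\theta\cup\theta=0$.
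\end{proof}

\section{Proof of Theorem \ref{thm: main}, (3)}

We check the examples by means of the following criterion.

\begin{lem}\label{lem: criterion}
Let $S$ be a smooth projective surface with a pencil $|C|=\pp(U)$ without fixed part, with $C^2=1$ and base point $p$. Assume that \eqref{eq: K} holds with $n\ge2$, and set $W:=\dv(w)$. Assume that $p\notin W$, that $Z\cap W$ is finite, and that at each point of $Z\cap W$ at least one of $Z$, $W$ is smooth. Then $S$ is minimal of general type, it satisfies {\rm (a)} and {\rm (c)}, and $d=K_SC$.
\end{lem}
\begin{proof}
The base locus of $|K_S|$ is the finite set $Z\cap W$, so $K_S$ is nef. This set does not contain $p$, so a general $C$ avoids it. Thus $\fie$ separates the curves of $|C|$ and maps the general one to a line with degree $K_SC>0$. At each base point some canonical divisor is smooth, so (a) follows from Bertini's theorem.
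\end{proof}

\subsection{Examples with $d=5$}
Let $k\in\{2,3\}$ and let $m=l_1^4\cdots l_k^4\,b$ be a form of degree $12$ in $x_0,x_1$, where the $l_i$ are linear and $l_1\cdots l_k\,b$ is square free. Choose a quartic form $a$, coprime to $m$, such that $27m-4a^3$ is square free; a general scalar multiple of any quartic coprime to $m$ will do. In $\pp(1,1,4,5,6)$, with coordinates $x_0,x_1,y,w,z$, consider
\[X:\qquad w^2=yz,\qquad z^2=y(y+a)^2+m .\]

\begin{prop}\label{prop: ex5}
The minimal resolution $S$ of $X$ is minimal of general type and satisfies {\rm (a), (b), (c)}, with $d=5$, $p_g=7-k$ and $K_S^2=25-3k$.
\end{prop}
\begin{proof}
The locus $x_0=x_1=0$ on $X$ is the point $p=(0:0:1:1:1)$, where $X$ is smooth with local coordinates $x_0,x_1$. Elsewhere, let $t$ be a local coordinate on the line $\pp^1$ with coordinates $x_0,x_1$.

Where $y\ne0$, the surface $X$ is given by $w^4=y^2\Phi$ with $\Phi:=y(y+a)^2+m$. We have $\partial\Phi/\partial y=(y+a)(3y+a)$ and $27\Phi|_{y=-a/3}=27m-4a^3$. So the only singular points are the points $e_i=\{l_i=y+a=w=z=0\}$. At $e_i$ the equation has leading part $w^4=c(y+a)^2+c't^4$ with $cc'\ne0$, so $e_i$ is simple elliptic of degree $2$.

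Where $y=0$ and $z\ne0$, the surface is smooth. Where $y=z=0$ we have $m=0$ and $a\ne0$, and eliminating $y$ gives $w^2=z(z^2-m)\cdot\text{unit}$. This is a node if $b=0$. If $l_i=0$, it is a simple elliptic point $e_i'$ of degree $1$.

Let $\rho\colon S\to X$ be the minimal resolution, let $E_i,E_i'$ be the elliptic curves over $e_i,e_i'$, and set $C:=\rho^*\OO_X(1)$. Then $C^2=1$ and $\omega_X=\OO_X(5)$, so $K_S=5C-\sum(E_i+E_i')$. In particular $K_SC=5$ and $K_S^2=25-3k$.

The space $H^0(K_S)$ consists of the forms $P_5(x)+P_1(x)y+cw$ of degree $5$ that vanish at all the $e_i$ and $e_i'$. This means that each $l_i$ divides both $P_5$ and $P_1$. As $k\ge2$, we get
\[H^0(K_S)=l_1\cdots l_k\Sym^{5-k}\langle x_0,x_1\rangle\oplus\C w .\]

The points $e_i$ and $e_i'$ are resolved by weighted blow ups in which $t$ has weight $1$. So $\rho^*\{l_i=0\}=Z_i+E_i+E_i'$, where $Z_i$ is the strict transform. The only singularities of the curve $\{l_i=0\}$ are a tacnode at $e_i$ and a cusp at $e_i'$, and both are resolved on $Z_i$. Thus \eqref{eq: K} holds with $n=5-k$ and $Z=\sum Z_i$, and $Z$ is smooth outside $p$. The section $w$ vanishes neither at $p$ nor on a component of $Z$, so Lemma \ref{lem: criterion} applies.
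\end{proof}

\subsection{An example with $d=7$, $p_g=7$}
Let $(x,\xi)$ be affine coordinates on the Hirzebruch surface $\mathbb F_2$, such that $\xi=\infty$ is the negative section and $(1/x,\xi':=\xi/x^2)$ are coordinates near $x=\infty$. Set
\begin{gather*}
t:=x^4,\qquad \sigma:=\xi-t,\qquad M:=\xi^3+3\sigma\xi-12t+8,\\
\Phi:=\xi^6+6\sigma\xi^4-24\sigma\xi^3+33\sigma^2\xi^2+16\sigma^3 .
\end{gather*}
Expanding, one finds
\begin{equation}\label{eq: R}
\Phi-M^2=24(t^2+t-2)\xi^2-24t(t-2)\xi-16(t^3+9t^2-12t+4).
\end{equation}
Let $V_0\to\mathbb F_2$ be the double cover $y^2=\Phi$, fibred in curves of genus $2$ by $x$. The surface $S$ will be birational to the double cover of $V_0$ obtained by taking the square root of
\[\psi:=(\sigma^2-2)(y+M)+12(t^2+t-2)\sigma+4(t^3-6t+4).\]

\subsubsection{The surface $V$}
Give $x$ degree $1$ and $\xi$ degree $2$. Then $\Phi$ has degree $12$, and the fibre of $V_0$ over $x=\infty$ is
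\[F_\infty:\quad y'^2=\xi'^6-6\xi'^4+33\xi'^2-16,\qquad y':=y/x^6 .\]
This curve is smooth. The right hand side of \eqref{eq: R} does not vanish identically for any value of $t$, so all fibres of $V_0$ are irreducible.

The preimage of the negative section consists of two disjoint $(-2)$-curves $P$ and $P'$, on which $y/\xi^3=1$ and $y/\xi^3=-1$ respectively. The curve $\sigma=0$ splits into two sections
\[\Gamma=\{\sigma=0,\ y=-t^3\},\qquad \Gamma'=\{\sigma=0,\ y=t^3\}.\]
We have $\Gamma P=\Gamma'P'=0$ and $\Gamma P'=\Gamma'P=2$, the intersections being over $x=\infty$.

\begin{lem}
The only singular point of $V_0$ is $o=\{x=\xi=y=0\}$.
\end{lem}
\begin{proof}
Over $x=0$ we have $\Phi=\xi^3(\xi(\xi+3)^2+16)$, and the cubic factor has simple roots. Over $x\ne0,\infty$ the functions $\xi,\sigma$ are local coordinates on $\mathbb F_2$, and $\Phi\ne0$ where $\xi=0$. Where $\xi\ne0$ set $\tau=\sigma/\xi^2$. Then
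\[\Phi=\xi^5\big(\xi(1+6\tau+33\tau^2+16\tau^3)-24\tau\big),\]
and the second factor defines a smooth curve.
\end{proof}

Give $x,\sigma,y$ the weights $1,6,9$ at $o$, so that $\xi$ has weight $4$. The equation of $V_0$ becomes $y^2=16\sigma^3-24x^{12}\sigma$, up to terms of weight greater than $18$. Let $V\to V_0$ be the weighted blow up and let $E$ be its exceptional curve.

In the chart $\sigma=x^6\sigma_1$, $y=x^9y_1$ the surface $V$ is smooth along $E$, which is the elliptic curve $y_1^2=16\sigma_1^3-24\sigma_1$. Both $\Gamma$ and $\Gamma'$ meet $E$ transversally at $\sigma_1=y_1=0$. The remaining point of $E$ lies in the chart $x=zx_1$, $\sigma=z^6$, where $V$ is locally the quotient of $\C^2_{z,x_1}$ by $\mu_3$ acting with weights $(1,-1)$. So it is an $A_2$ point, and $3E=\dv(z^3)$ near it. Writing $F$ for the class of a fibre, we have on $V$:
\begin{align}
\dv(dx\wedge d\xi/y)&=P+P'+2F_\infty-3E,\label{eq: KV}\\
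\dv(\sigma)&=\Gamma+\Gamma'+6E-P-P'-4F_\infty .\label{eq: sigma}
\end{align}
The canonical forms of $V_0$ are $(c\xi+c_0+c_1x+c_2x^2)\,dx\wedge d\xi/y$. Such a form is regular along $E$ if and only if its coefficient has weight at least $3$. So $H^0(K_V)$ is spanned by $\xi\,dx\wedge d\xi/y$. The divisor $W_V$ of this form is disjoint from $P\cup P'$ and does not contain $\Gamma$.

\subsubsection{The branch curve}

\begin{lem}\label{lem: B}
One has $\dv(\psi)=B+2\Gamma'+6E-5P-14F_\infty$, where $B$ is a reduced curve disjoint from $P\cup E$ and with at most simple singularities. Moreover $B$ meets $\Gamma$ only at the point $\Gamma\cap P'$, where $B$ is smooth.
\end{lem}
\begin{proof}
\underline{Step 1: the divisor of $\psi$.}
Along $P$ we have $\psi\sim2\xi^5$. Along $P'$, equation \eqref{eq: R} gives $y+M=-12(t^2+t-2)/\xi+O(\xi^{-2})$, so $\psi$ has no pole there. The pole along $F_\infty$ has order $14$, and
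\begin{equation}\label{eq: infty}
(x^{-14}\psi)|_{F_\infty}=y'+\xi'^3-3\xi' .
\end{equation}
Along $\Gamma'$, modulo $\sigma^2$,
\[y\equiv t^3+(3t^2+3t-12)\sigma,\qquad M\equiv t^3-12t+8+(3t^2+3t)\sigma,\]
so $\psi\equiv0$. At $o$ we have $\psi=-24\sigma$ up to terms of weight greater than $6$. Hence $\dv(\psi)$ has the stated form with $B\ge0$, and $B$ contains none of $P$, $E$, $F_\infty$.

Near the $A_2$ point, $\psi$ is $z^6$ times a unit. On the rest of $E$, the function $\psi/x^6$ restricts to $-24\sigma_1$, whose zero divisor is twice the point $\Gamma'\cap E$. So $B\cap E=\emptyset$. Intersecting $\dv(\psi)$ with $P$, $P'$ and $F$ gives
\[BP=0,\qquad BP'=14,\qquad BF=3 .\]
Thus $B\cap P=\emptyset$. Every vertical curve other than $E$ meets $P$, so $B$ has no vertical component.

\smallskip\noindent\underline{Step 2: the fibres over $0$ and $\infty$.}
The function \eqref{eq: infty} has norm $16-24\xi'^2$. So it has a simple zero on $P'$ and two further distinct zeros. Over $x=0$ the norm of $\psi$ is
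\[-16\,\xi^2(7\xi^3-4\xi^2+10\xi-36),\]
and the cubic factor has three distinct nonzero roots. So $B$ meets each of the two fibres transversally at three points. In particular $B$ is reduced, and it is smooth along these fibres.

\smallskip\noindent\underline{Step 3: the genus of $B$.}
We have $\psi|_\Gamma=4x^{12}$. So $B$ meets $\Gamma$ only over $x=\infty$, that is, at $\Gamma\cap P'$, and $B\Gamma=2$. By \eqref{eq: sigma}, $B\Gamma'=14+12-2=24$. Hence $B^2=14\cdot3-2\cdot24=-6$. By \eqref{eq: KV}, $K_VB=20$, so $p_a(B)=8$.

\smallskip\noindent\underline{Step 4: the singularities of $B$.}
Since $BF=3$, the curve $B$ has at most three components and its points have multiplicity at most $3$. So the sum of its $\delta$-invariants is at most $10$, while a non simple point would have $\delta\ge6$. The automorphism $x\mapsto ix$ preserves $V$ and $\psi$, and it permutes the singular points of $B$ in orbits of length $4$ by Step 2. So all singular points of $B$ are simple.
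\end{proof}

\subsubsection{The double cover}
Set $L:=3P+7F_\infty-\Gamma'-3E$. This is a Cartier divisor and $2L\sim B+P$. Let $\pi\colon\widehat S\to V$ be the corresponding double cover. By Lemma \ref{lem: B}, $\widehat S$ has at most rational double points, and the reduced preimage $\widehat P$ of $P$ is a $(-1)$-curve in its smooth locus. Let $S$ be the surface obtained by contracting $\widehat P$ to a point $p$ and taking the minimal resolution.

\begin{prop}\label{prop: ex7}
The surface $S$ is minimal of general type and satisfies {\rm (a), (b), (c)}, with $d=7$, $p_g=7$ and $K_S^2=39$.
\end{prop}
\begin{proof}
By \eqref{eq: KV} and \eqref{eq: sigma},
\[K_V+L\sim5F+3P+\Gamma .\]
We claim that $h^0(K_V+L)=6$. Since $(K_V+L)P=-1$, it is enough to determine $H^0(5F_\infty+2P+\Gamma)$. On a general fibre the space $H^0(2P+\Gamma)$ has dimension $2$, with basis $1$ and
\[\theta:=\big(y+M-(2t^3-12t+8)\big)/\sigma .\]
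So every element of $H^0(5F_\infty+2P+\Gamma)$ has the form $a(x)+b(x)\theta$ with $a,b$ rational. Along $P$ we have $\theta\sim2\xi^2$, so $b$ is a polynomial. Along $F_\infty$ we have
\[\theta=2x^8+2x^6\xi'+O(x^4).\]
So if $b\ne0$, then $a+b\theta$ has a pole of order at least $6$ along $F_\infty$. Hence $b=0$ and $a$ is a polynomial of degree at most $5$, proving the claim.

The fibration induces a pencil $|C|$ on $S$ with $C^2=1$ and base point $p$. The curve $\pi^*\Gamma$ avoids $\widehat P$ and the singular points of $\widehat S$; let $Z$ be the corresponding curve of $S$. Then $K_S=5C+Z$ and $K_SC=7$. The decomposition
\[H^0(K_{\widehat S})=H^0(K_V+L)\oplus H^0(K_V)\]
shows that $p_g=7$ and that \eqref{eq: K} holds with $n=5$, where $w$ is the pull back of the generator of $H^0(K_V)$.

On $\widehat S$ the divisor of $w$ is $\pi^*W_V+\widehat B+\widehat P$, where $\widehat B$ is the reduced preimage of $B$. Since $W_V$ and $B$ are disjoint from $P$ and do not contain $\Gamma$, the divisor $W$ of $w$ on $S$ avoids $p$ and meets $Z$ in a finite set. The curve $Z$ is smooth except at the point over $\Gamma\cap B=\Gamma\cap P'$. This point does not lie on $\pi^*W_V$, so near it $W=\widehat B$, which is smooth by Lemma \ref{lem: B}. Therefore Lemma \ref{lem: criterion} applies and $d=7$.

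Finally, \eqref{eq: KV} gives $K_V\Gamma=1$. So $\Gamma^2=-3$, $Z^2=-6$ and $K_S^2=25+20-6=39$.
\end{proof}

\end{document}
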